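\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{The isomorphism problem for free topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}{Corollary}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IS}{\mathbb S}
\newcommand{\ID}{\mathbb D}
\newcommand{\IT}{\mathbb T}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\heading}[1]{\bigskip\centerline{\large\textbf{#1}}\nopagebreak\medskip}

\begin{document}
\maketitle

\begin{abstract}
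We prove that two finite CW-complexes have isomorphic Markov free topological groups if and only if they have the same dimension and homotopy equivalent suspensions. Their free abelian topological groups are isomorphic if and only if they have the same dimension and the same homology. Hence the free abelian topological group does not determine the free topological group, even for closed $4$-manifolds. The same invariants work for compact ANRs containing a Hilbert cube. In contrast, for two-dimensional absolute retracts the isomorphism of free topological groups is as complicated as an arbitrary analytic equivalence relation.
\end{abstract}

\heading{Introduction}

T.~Banakh, D.~Repov\v s and L.~Zdomskyy showed in \cite{BRZ} that different functors of a free topological group produce groups with common local features. If a Tychonov space $X$ contains an arc, then a sequential hedgehog can be found in the Markov free topological group $F_MX$, in the free abelian topological group $A_MX$, and in the free totally bounded group $F_{tb}X$ alike. For a non-degenerate connected polyhedron $X$ the group $F_MX$ is even a manifold modelled on $\IR^\infty$ \cite{Za}. So the local topology of such a group says little about $X$, and one is led to ask how much is remembered by the topological group as a whole.

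This question is as old as the subject. Markov \cite{Ma} asked whether $F_MX$ determines $X$, and Graev \cite{Gr} showed that it does not. Spaces $X,Y$ are called \emph{$M$-equivalent} if $F_MX\cong F_MY$, \emph{$A$-equivalent} if $A_MX\cong A_MY$, and \emph{$l$-equivalent} if the function spaces $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic. Each of these relations implies the next one, and all of them preserve the covering dimension \cite{Pe}; see \cite[Chapter~7]{AT} for the general theory. Classifications up to $M$-equivalence were obtained by Graev for countable compacta and by Baars \cite{Ba} for locally compact zero-dimensional separable metrizable spaces. Pavlovskii \cite{Pa} proved that compact polyhedra of the same positive dimension are $l$-equivalent.

In this paper we solve the classification problem for finite complexes and show that it admits no reasonable solution for arbitrary compacta. A \emph{compactum} is a non-empty compact metrizable space, maps are continuous, and topological groups are Hausdorff. We write $\cong$ for isomorphism of (topological) groups, $\simeq$ for homotopy equivalence, and $SX$ for the unreduced suspension of $X$. Homology has integer coefficients.

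\begin{theorem}\label{cw}
Let $X$ and $Y$ be finite CW-complexes. Then
\begin{itemize}
\item[$(1)$] $F_MX\cong F_MY$ if and only if $\dim X=\dim Y$ and $SX\simeq SY$;
\item[$(2)$] $A_MX\cong A_MY$ if and only if $\dim X=\dim Y$ and $H_k(X)\cong H_k(Y)$ for all $k$.
\end{itemize}
\end{theorem}

In particular, the theorem applies to all compact polyhedra and all compact smooth manifolds. It shows that $A$-equivalence does not imply $M$-equivalence. We know of no earlier example of this kind.

\begin{corollary}\label{examples}
The manifolds $S^2\times S^2$ and $\mathbb CP^2\#\,\mathbb CP^2$ are $A$-equivalent but not $M$-equivalent. Every closed smooth homology $n$-sphere, $n\ge1$, is $M$-equivalent to $S^n$.
\end{corollary}

The classification extends to a large class of infinite-dimensional absolute neighborhood retracts (ANRs), including all compact Hilbert cube manifolds.

\begin{theorem}\label{anr}
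Let $X$ and $Y$ be compact ANRs, each containing a copy of the Hilbert cube $Q$. Then $F_MX\cong F_MY$ if and only if $SX\simeq SY$, and $A_MX\cong A_MY$ if and only if $H_k(X)\cong H_k(Y)$ for all $k$.
\end{theorem}

One might expect a similar statement for all compact ANRs. It fails in the strongest possible way, already for two-dimensional absolute retracts (ARs). Let $\mathcal K(Q)$ be the space of compacta in $Q$ with the Hausdorff metric.

\begin{theorem}\label{wild}
For every analytic equivalence relation $E$ on $2^\w$ there is a continuous map $x\mapsto Z_x$ from $2^\w$ to $\mathcal K(Q)$, whose values are two-dimensional ARs, such that the following conditions are equivalent for all $x,y\in2^\w$:
\begin{itemize}
\item[$(1)$] $xEy$;
\item[$(2)$] $F_MZ_x\cong F_MZ_y$;
\item[$(3)$] $A_MZ_x\cong A_MZ_y$;
\item[$(4)$] $F_{tb}Z_x\cong F_{tb}Z_y$;
\item[$(5)$] $Z_x$ and $Z_y$ are $l$-equivalent.
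\end{itemize}
The same holds with one-dimensional compacta in place of two-dimensional ARs.
\end{theorem}

An equivalence relation $E$ is \emph{Borel reducible} to $E'$ if there is a Borel map $f$ with $xEy\Leftrightarrow f(x)E'f(y)$. An analytic equivalence relation is \emph{complete} if all analytic equivalence relations on Polish spaces are Borel reducible to it.

\begin{corollary}\label{complete}
$M$-equivalence and $A$-equivalence are complete analytic equivalence relations on $\mathcal K(Q)$.
\end{corollary}

By \cite{KL}, such a relation is not Borel reducible to the orbit relation of a Polish group action, whereas homeomorphism of compacta is so reducible (see \cite{Zi}). Thus it is strictly harder to classify the groups $F_MX$ than the compacta $X$ themselves.

Several known ideas enter the proofs. The splitting of a free group along a retract comes from Graev and Okunev \cite{Ok}. The necessity of the homotopical conditions in Theorem~\ref{cw} follows from theorems of Milnor \cite{Mi} and Dold and Thom \cite{DT}. The main point is the converse, where a homotopy equivalence has to be deformed into an isomorphism of topological groups without raising the dimension. Our cell-by-cell argument is modelled on the combinatorial homotopy of Whitehead \cite{Wh} and Kan \cite{Kan}. The proof of Theorem~\ref{wild} follows the plan used for Banach spaces in \cite{FLR}, which combines the trees of Louveau and Rosendal \cite{LR} with Pe\l czy\'nski's decomposition method.

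\begin{problem}
Does Theorem~\ref{cw} hold for all compact topological manifolds, in particular for non-smoothable $4$-manifolds?
\end{problem}

\heading{Proof of Theorem~\ref{cw}}

We shall work with the Graev free topological group $F(X)$ of a pointed compactum $X$. Continuous homomorphisms from $F(X)$ to a topological group $K$ correspond to the maps $X\to K$ sending the base point to the neutral element $e$. The abelian version is denoted by $A(X)$. Thus $F_MX=F(X_+)$ and $A_MX=A(X_+)$, where $X_+$ is $X$ with an isolated base point added. If $Y$ is a closed pointed subspace of $X$, then $F(Y)$ is a closed topological subgroup of $F(X)$ \cite{Gr}.

Let us write $X\sim Y$ if $F(X)\cong F(Y)$. This does not depend on the base points, since $u\mapsto u\cdot u(x_1)^{-1}$ is a natural bijection between the maps $X\to K$ pointed at $x_0$ and those pointed at $x_1$. The group $F(X\vee Y)$ is the coproduct of $F(X)$ and $F(Y)$. Hence $X\sim X'$ and $Y\sim Y'$ imply $X\vee Y\sim X'\vee Y'$, wherever the wedges are formed. As $X_+$ is homeomorphic to $X\vee S^0$, the relation $X\sim Y$ implies $M$-equivalence. It also implies $A(X)\cong A(Y)$.

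A \emph{reduced complex} is a finite CW-complex $Y$ with a single vertex, which serves as the base point. We denote by $Y^k$ its skeleta, by $\Sigma Y$ its reduced suspension, and by $C(Y)$ its reduced cellular chain complex, so that $C_0(Y)=0$. Put $I=[0,1]$. The core of Theorem~\ref{cw} is the following statement.

\begin{proposition}\label{core}
If $X,Y$ are reduced complexes of dimension $\le n$ and $\Sigma X\simeq\Sigma Y$, then $X\vee I^n\sim Y\vee I^n$.
\end{proposition}

We prove it after a series of lemmas. The first one is the Graev--Okunev splitting.

\begin{lemma}\label{retract}
If $R$ is a retract of a compactum $X$, then $X\sim R\vee X/R$. If in addition $R\sim R\vee R$, then $X\sim X\vee R$.
\end{lemma}

\begin{proof}
Let $r:X\to R$ be a retraction, and take the base point in $R$. To a pointed map $u:X\to K$ assign the pair $(u|R,v)$, where $v(x)=u(x)u(r(x))^{-1}$ is regarded as a pointed map on $X/R$. This is a bijection onto the set of pointed maps $R\vee X/R\to K$, and it is natural in $K$. So the two free groups have the same universal property. Under the additional assumption, $X\sim R\vee X/R\sim R\vee R\vee X/R\sim R\vee X$.
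\end{proof}

\begin{lemma}\label{cube}
If a compactum $X$ contains a copy of $I^k$, then $X\sim X\vee I^k$.
\end{lemma}

\begin{proof}
Let $k\ge1$. The cube $I^{k-1}\times[0,2]$ retracts onto $I^{k-1}\times[0,1]$, and the quotient is the cone over $I^{k-1}$, which is again a $k$-cube. Thus $I^k\sim I^k\vee I^k$. Every copy of $I^k$ is a retract of $X$, so Lemma~\ref{retract} applies.
\end{proof}

Next we recall the necessary homotopy theory. Let $BG$ be the classifying space of a topological group $G$, given by the bar construction. For a pointed compactum $Y$, the canonical map $\Sigma G\to BG$ yields natural maps
\begin{equation}\label{milnor}
\Sigma Y\to BF(Y)\qquad\mbox{and}\qquad F(Y)\to\Omega BF(Y)\leftarrow\Omega\Sigma Y,
\end{equation}
the last two of which agree on $Y$. \emph{If $Y$ is a finite complex, then all three are weak homotopy equivalences.}

Indeed, suppose first that $Y$ is the realization of a finite pointed simplicial set. By the adjunction between realization and the singular complex, $F(Y)$ and $A(Y)$ are the realizations of the reduced free and free abelian simplicial groups on this simplicial set. So in this case the assertion is Milnor's theorem \cite{Mi}. The general case follows because $F$ respects homotopies: a pointed homotopy $Y\times I\to Y'$ extends to a continuous homomorphism $F(Y)\to C(I,F(Y'))$, that is, to a homotopy through homomorphisms. In the same way the Dold--Thom theorem \cite{DT} gives $\pi_k(A_MY)\cong H_k(Y)$ for all $k\ge0$.

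Let $X,Y$ be reduced complexes. A map $f:X\to F(Y)$ is \emph{filtered} if $f(X^k)\subset F(Y^k)$ for all $k$. A homotopy is filtered if all its stages are. By a \emph{$k$-disk in $F(Y)$}, where $k\ge1$, we mean a map of pairs
$$\psi:(D^k,S^{k-1})\to(F(Y^k),F(Y^{k-1})).$$
An example is the characteristic map $\chi_c$ of a $k$-cell $c$ of $Y$. Disks can be multiplied and inverted pointwise.

\begin{lemma}\label{class}
To every $k$-disk $\psi$ in $F(Y)$ one can assign a class $[\psi]\in C_k(Y)$, naturally with respect to cellular maps, so that:
\begin{itemize}
\item[$(i)$] $[\chi_c]=c$ and $[\psi\psi']=[\psi]+[\psi']$;
\item[$(ii)$] if $[\psi]=0$, then $\psi$ is homotopic in $F(Y^k)$, relative to $S^{k-1}$, to a map into $F(Y^{k-1})$;
\item[$(iii)$] for a filtered map $f:X\to F(Y)$ the formula $f_\#(c)=[f\circ\chi_c]$ defines a chain map $f_\#:C(X)\to C(Y)$, which is invariant under filtered homotopies and is the usual chain map if $f(X)\subset Y$;
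\item[$(iv)$] if $\Sigma X\simeq\Sigma Y$, then there is a filtered map $f:X\to F(Y)$ such that $f_\#$ induces an isomorphism in homology.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{milnor}), the pairs $(F(Y^k),F(Y^{k-1}))$ and $(\Omega\Sigma Y^k,\Omega\Sigma Y^{k-1})$ have the same homotopy and homology groups. So the evaluation map $\Sigma\Omega\Sigma Y\to\Sigma Y$ induces homomorphisms
$$\sigma:H_k(F(Y^k),F(Y^{k-1}))\to H_{k+1}(\Sigma Y^k,\Sigma Y^{k-1})=C_k(Y).$$
They are natural, commute with the boundary operators, and are left inverse to the homomorphisms induced by the inclusion $Y\subset F(Y)$. Put $[\psi]=\sigma\psi_*[D^k]$. This gives $(iii)$ and the equality $[\chi_c]=c$.

On pointed disks the assignment $\psi\mapsto[\psi]$ is the composition
$$\pi_k(F(Y^k),F(Y^{k-1}))\cong\pi_{k+1}(\Sigma Y^k,\Sigma Y^{k-1})\to H_{k+1}(\Sigma Y^k,\Sigma Y^{k-1}).$$
It is an isomorphism by the relative Hurewicz theorem, because $\Sigma Y^{k-1}$ is simply connected and the pair is $k$-connected. Addition in the first group is induced by pointwise multiplication. Moreover, a pointed disk represents zero in that group exactly when it can be compressed as in $(ii)$. An arbitrary disk $\psi$ has the same class as the pointed disk $\psi\cdot\psi(*)^{-1}$, where $*\in S^{k-1}$, since $F(Y^{k-1})$ is path connected. This proves $(i)$ and $(ii)$.

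For $(iv)$, take a cellular homotopy equivalence $g:\Sigma X\to\Sigma Y$. Its adjoint sends each $X^k$ into $\Omega\Sigma Y^k$, and hence into $\Omega BF(Y^k)$. All the maps $F(Y^k)\to\Omega BF(Y^k)$ are weak equivalences. So, skeleton by skeleton, we can lift the adjoint to a filtered map $f:X\to F(Y)$, up to a homotopy that keeps each $X^k$ in $\Omega BF(Y^k)$. Then $f_\#$ is the cellular chain map of $g$ with degrees shifted by one.
\end{proof}

The following notion connects homotopy classes with isomorphisms of topological groups.

\begin{definition}
A system $(\psi_1,\dots,\psi_r)$ of $k$-disks in $F(Y)$ is \emph{free} if it has the following property. Let $\varphi:F(Y^{k-1})\to K$ be a continuous homomorphism, and let $u_i:D^k\to K$ be maps that agree with $\varphi\circ\psi_i$ on $S^{k-1}$. Then $\varphi$ has a unique extension to a continuous homomorphism $\bar\varphi:F(Y^k)\to K$ with $\bar\varphi\circ\psi_i=u_i$ for all $i$.
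\end{definition}

The characteristic maps of the $k$-cells of $Y$ form a free system, since $\varphi|Y^{k-1}$ and the maps $u_i$ glue together to a pointed map $Y^k\to K$.

\begin{lemma}\label{free}
Suppose that the classes of $k$-disks $\psi_1,\dots,\psi_r$ form a basis of $C_k(Y)$. Then these disks are homotopic in $F(Y^k)$, relative to $S^{k-1}$, to the members of a free system.
\end{lemma}

\begin{proof}
A free system $(\chi_1,\dots,\chi_r)$ remains free if one of its members $\chi_i$ is replaced by
\begin{itemize}
\item[(a)] $\chi_i^{-1}$; or
\item[(b)] $\chi_i\chi_j$, where $j\ne i$; or
\item[(c)] $\chi_ih$, where $h:D^k\to F(Y^{k-1})$ is any map.
\end{itemize}
Indeed, prescribing the image $u_i$ of the new disk amounts to prescribing the image $u_i^{-1}$, $u_iu_j^{-1}$ or $u_i(\varphi\circ h)^{-1}$, respectively, of the old one. The boundary conditions correspond under this change.

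Start with the characteristic maps. The group $GL_r(\IZ)$ is generated by sign changes and elementary matrices. So by Lemma~\ref{class}$(i)$ the moves (a) and (b) lead to a free system with $[\chi_i]=[\psi_i]$ for all $i$. Now $[\chi_i^{-1}\psi_i]=0$. By Lemma~\ref{class}$(ii)$, the disk $\chi_i^{-1}\psi_i$ is homotopic relative to $S^{k-1}$ to a map $h_i:D^k\to F(Y^{k-1})$. Thus $\psi_i$ is homotopic relative to $S^{k-1}$ to $\chi_ih_i$, and the system $(\chi_ih_i)_{i\le r}$ is free by (c).
\end{proof}

\begin{lemma}\label{iso}
If $f:X\to F(Y)$ is a filtered map and $f_\#$ is an isomorphism of chain complexes, then $X\sim Y$.
\end{lemma}

\begin{proof}
Let $\hat f:F(X)\to F(Y)$ be the homomorphism extending $f$. By induction on $k$ we change $f$ by filtered homotopies so that $\hat f$ restricts to a topological isomorphism $F(X^k)\to F(Y^k)$. For $k=0$ both groups are trivial.

Suppose that this has been achieved for $k-1$, and let $c_1,\dots,c_r$ be the $k$-cells of $X$. The classes $[f\circ\chi_{c_i}]=f_\#(c_i)$ form a basis of $C_k(Y)$. Lemma~\ref{free} provides a homotopy of $f|X^k$ in $F(Y^k)$, relative to $X^{k-1}$, after which the disks $f\circ\chi_{c_i}$ form a free system. Extend this homotopy successively over the skeleta $X^m$, $m>k$, inside $F(Y^m)$. The result is a filtered homotopy, so $f_\#$ does not change.

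Now $\hat f$ maps $F(X^{k-1})$ isomorphically onto $F(Y^{k-1})$ and carries the free system $(\chi_{c_i})$ to a free system. Hence the inverse isomorphism $F(Y^{k-1})\to F(X^{k-1})$ extends to a continuous homomorphism $F(Y^k)\to F(X^k)$ carrying $f\circ\chi_{c_i}$ to $\chi_{c_i}$. By the uniqueness clause in the definition of a free system, it is inverse to $\hat f|F(X^k)$.
\end{proof}

It remains to turn a homology isomorphism into an isomorphism of chain complexes. For $k\ge2$ let $B^k$ be the $k$-simplex with the union of all its facets but one collapsed to a point. This is the realization of a simplicial set with one vertex and two further non-degenerate simplices, of dimensions $k-1$ and $k$. Topologically $B^k$ is a $k$-ball bounded by its $(k-1)$-skeleton, and $\partial:C_k(B^k)\to C_{k-1}(B^k)$ is an isomorphism of infinite cyclic groups. An \emph{$n$-bouquet} is a finite, possibly trivial, wedge of complexes $B^k$ with $2\le k\le n$.

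\begin{lemma}\label{chain}
Let $X,Y$ be reduced complexes of dimension $\le n$, and let $\phi:C(X)\to C(Y)$ be a chain map inducing an isomorphism in homology. Then there are $n$-bouquets $U,V$ and an isomorphism of chain complexes $\Phi:C(X\vee U)\to C(Y\vee V)$ whose component $C(X)\to C(Y)$ equals $\phi$.
\end{lemma}

\begin{proof}
Let $U$ have one summand $B^k$ for every cell $c$ of $Y$ of dimension $k\ge2$. Extend $\phi$ to a chain map $q:C(X\vee U)\to C(Y)$ by sending the top cell of this summand to $c$. Then $q$ induces an isomorphism in homology and is onto in degrees $\ge2$. It is also onto in degree $1$, because $C_0(Y)=0$ and hence $C_1(Y)=\phi(C_1(X))+\partial C_2(Y)$.

The kernel $N$ of $q$ is therefore an acyclic complex of finitely generated free abelian groups in degrees $1,\dots,n$. So it can be identified with $C(V)$ for some $n$-bouquet $V$. Let $s$ be a chain contraction of $N$. Let $r:C(X\vee U)\to N$ be a retraction of graded groups, which exists because $C(Y)$ is free. Then $\rho=\partial sr+sr\partial$ is a chain map to $N$ which is the identity on $N$. Hence $\Phi=(q,\rho)$ is the required isomorphism.
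\end{proof}

\noindent\textbf{Proof of Proposition~\ref{core}.}
Take $f:X\to F(Y)$ as in Lemma~\ref{class}$(iv)$, and apply Lemma~\ref{chain} to $\phi=f_\#$. We show that $\Phi$ is induced by a filtered map $X\vee U\to F(Y\vee V)$, which we define separately on each wedge summand.

Let $B^k$ be a summand of $V$. A chain map $C(X)\to C(B^k)$ is determined by its component in degree $k-1$. This component is realized by a map
$$X^{k-1}\to X^{k-1}/X^{k-2}\to(B^k)^{k-1}=S^{k-1}$$
having the appropriate degree on each sphere. The latter extends to a map $X\to B^k$, which is automatically cellular. In this way we realize all components of $\Phi|C(X)$ other than $\phi$. By Lemma~\ref{class}$(i)$, the pointwise product of these maps and $f$ is a filtered map inducing $\Phi|C(X)$.

Now let $B^k$ be a summand of $U$. A chain map on $C(B^k)$ is determined by the image of the top cell. By Lemma~\ref{class}$(i)$, this image is the class of a $k$-disk in $F(Y\vee V)$. After multiplication by a constant the disk is pointed, and then it is a filtered map on $B^k$ inducing $\Phi|C(B^k)$.

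Lemma~\ref{iso} now gives $X\vee U\sim Y\vee V$. By Lemma~\ref{cube},
$$X\vee I^n\sim X\vee U\vee I^n\sim Y\vee V\vee I^n\sim Y\vee I^n.\eqno\Box$$

\noindent\textbf{Proof of Theorem~\ref{cw}.}
Let $X$ be a finite complex of dimension $n$ with $m$ components, and let $T$ be a maximal forest in $X^1$. Then $X^\circ=X/T$ is a reduced complex of dimension $\le n$, and $H_k(X^\circ)\cong H_k(X)$ for $k\ge1$. The space $T_+$ is a retract of $X_+$, and each edge of a forest is a retract of that forest. Applying Lemma~\ref{retract} to $T_+$ and then to its edges one at a time, and absorbing these edges by Lemma~\ref{cube}, we obtain
\begin{equation}\label{normal}
X_+\sim R_m\vee X^\circ\vee I^n,
\end{equation}
where $R_m$ is the discrete space with $m+1$ points.

Denoting by $W_j$ the wedge of $j$ circles, we also have
$$SX\simeq\Sigma X^\circ\vee W_{m-1}\qquad\mbox{and}\qquad\Sigma(X_+)\simeq\Sigma X^\circ\vee W_m.$$
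Suppose that $K,L$ are simply connected complexes and $K\vee W_j\simeq L\vee W_l$. Then $j=l$. The composition $K\to K\vee W_j\to L\vee W_l\to L$ is a homology isomorphism, so $K\simeq L$. Consequently the following three conditions are equivalent:
\begin{itemize}
\item $SX\simeq SY$;
\item $\Sigma(X_+)\simeq\Sigma(Y_+)$;
\item $X$ and $Y$ have the same number of components and $\Sigma X^\circ\simeq\Sigma Y^\circ$.
\end{itemize}

$(1)$ If $F_MX\cong F_MY$, then the classifying spaces of these groups are homeomorphic, so $\Sigma(X_+)\simeq\Sigma(Y_+)$ by (\ref{milnor}). The dimensions agree by \cite{Pe}, or by Lemma~\ref{pieces} below and the sum theorem. Conversely, if $\dim X=\dim Y$ and $SX\simeq SY$, then $X_+\sim Y_+$ by (\ref{normal}) and Proposition~\ref{core}.

$(2)$ Necessity follows from the invariance of dimension and the Dold--Thom theorem. For the converse, recall that every finite complex is homotopy equivalent to a finite simplicial complex of the same dimension \cite[Theorem~2C.5]{Ha}. By $(1)$ we may therefore assume that $X$ and $Y$ are simplicial complexes. Then $X^\circ$ and $Y^\circ$ are realizations of finite simplicial sets.

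The free chain complexes $C(X^\circ)$ and $C(Y^\circ)$ have isomorphic homology, so some chain map induces this isomorphism. Lemma~\ref{chain} gives $n$-bouquets $U,V$ with $C(X^\circ\vee U)\cong C(Y^\circ\vee V)$. These are the normalized chain complexes of the corresponding reduced free abelian simplicial groups. By the Dold--Kan correspondence \cite[\S22]{May} those simplicial groups are isomorphic. Passing to realizations, we get $A(X^\circ\vee U)\cong A(Y^\circ\vee V)$. The spaces $X$ and $Y$ have the same number $m$ of components. Multiplying both sides by $A(R_m\vee I^n)$ and using Lemma~\ref{cube} and (\ref{normal}), we conclude that $A_MX\cong A_MY$.
\hfill$\Box$
\medskip

\noindent\textbf{Proof of Corollary~\ref{examples}.}
The two $4$-manifolds have isomorphic homology. The Steenrod square $Sq^2$ on $H^2(\,\cdot\,;\IZ_2)$ vanishes for $S^2\times S^2$ and does not vanish for $\mathbb CP^2\#\,\mathbb CP^2$. Since it commutes with suspension, the suspensions are not homotopy equivalent. The suspension of a homology $n$-sphere is simply connected, and hence homotopy equivalent to $S^{n+1}$.
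\hfill$\Box$

\heading{Proof of Theorem~\ref{anr}}

We use three standard facts about retracts (see \cite{Hu}).
\begin{itemize}
\item A contractible compact ANR is an AR.
\item Attaching a compact ANR to another one along a closed ANR subspace gives an ANR.
\item (Hanner's theorem.) A compactum is an ANR if, for every $\e>0$, it can be deformed into an ANR subspace by a homotopy whose tracks have diameter $<\e$.
\end{itemize}

\begin{lemma}\label{absorb}
If a compactum $X$ contains a copy of $Q$, then $X\sim X\vee R$ for every compact AR $R$.
\end{lemma}

\begin{proof}
Choose a base point in $R$. Let $R^\infty\subset R^\w$ consist of the sequences with at most one coordinate different from the base point. Since $R$ contracts to its base point keeping that point fixed, $R^\infty$ is contractible and admits arbitrarily small deformations onto finite wedges of copies of $R$. Thus $R^\infty$ is an AR. It embeds in $Q$, and hence in $X$, as a retract. Moreover, it is homeomorphic both to $R^\infty\vee R^\infty$ and to $R^\infty\vee R$. By Lemma~\ref{retract}, $X\sim X\vee R^\infty\sim X\vee R^\infty\vee R\sim X\vee R$.
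\end{proof}

\noindent\textbf{Proof of Theorem~\ref{anr}.}
By West's theorem \cite{We}, there are compact polyhedra $P\simeq X$ and $P'\simeq Y$. The groups $F_MX$ and $F_MP$ are homotopy equivalent through homomorphisms, and so are $A_MX$ and $A_MP$. The same applies to $Y$ and $P'$. So necessity follows as in Theorem~\ref{cw}.

Let $M$ be the mapping cylinder of a homotopy equivalence $P\to X$. It is a compact ANR containing $P$ and $X$ as strong deformation retracts. Hence $M/P$ and $M/X$ are ARs. By Lemmas~\ref{retract} and~\ref{absorb}, for every $N$ we have
$$X\sim X\vee M/X\vee Q\sim M\vee Q\sim P\vee M/P\vee Q\sim(P\vee I^N)\vee Q.$$
Similarly $Y\sim(P'\vee I^N)\vee Q$. For large $N$ the polyhedra $P\vee I^N\simeq X$ and $P'\vee I^N\simeq Y$ have the same dimension, so sufficiency follows from Theorem~\ref{cw}.
\hfill$\Box$

\heading{Theorem~\ref{wild} and its corollary}

We first describe the spaces $Z_x$. They are assembled from circles arranged along a tree, with solenoids appearing over infinite branches.

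Let $\IT$ be the tree of all pairs $(u,s)\in2^n\times\w^n$, $n\in\w$, and let $\emptyset$ denote its root. For a subtree $T\subset\IT$, let $p[T]\subset2^\w$ be the set of first coordinates of its infinite branches. Sequences of integers are added and compared coordinatewise. The next lemma is a form of a result of Louveau and Rosendal \cite{LR}. We include its short proof.

\begin{lemma}\label{trees}
For every analytic equivalence relation $E$ on $2^\w$ there are subtrees $T_x\subset\IT$, $x\in2^\w$, such that:
\begin{itemize}
\item[$(i)$] the $n$-th level of $T_x$ depends only on $x|n$;
\item[$(ii)$] $p[T_x]$ is the $E$-class of $x$;
\item[$(iii)$] if $xEy$, then for some $\alpha\in\w^\w$ the map $(u,s)\mapsto(u,s+\alpha|n)$, where $n$ is the length of $s$, sends $T_x$ into $T_y$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a tree $\Theta$ on $2\times2\times\w$ such that $xEy$ if and only if $(x,y,\beta)$ is a branch of $\Theta$ for some $\beta$. Let $T_x$ consist of the root and all pairs $(u,s)$ of length $n\ge1$ that admit a \emph{witness}. By this we mean a number $m$ with $1\le m\le s(0)$ and nodes $(u_{i-1},u_i,s_i)\in\Theta$, $1\le i\le m$, such that
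$$u_0=u,\qquad u_m=x|n,\qquad s_1+\dots+s_m\le s.$$
Witnesses can be restricted, so $T_x$ is a tree, and $(i)$ is clear.

Suppose that $(x,y,\beta)$ is a branch of $\Theta$, and put $\alpha=\beta+(1,0,0,\dots)$. Then $(x,\alpha)$ is a branch of $T_y$. Also, appending $(x|n,y|n,\beta|n)$ to a witness proves $(iii)$.

Conversely, let $(z,\alpha)$ be a branch of $T_x$. Each of its nodes has only finitely many witnesses. By K\"onig's lemma there are $z=z_0,z_1,\dots,z_m=x$ with $z_{i-1}Ez_i$ for all $i$. Hence $zEx$, which completes the proof of $(ii)$.
\end{proof}

Let $\ID\subset\mathbb C$ be the closed unit disk and $\IS$ its boundary circle. Fix a dense sequence $(d_j)_{j\in\w}$ in $\IS$ and pairwise distinct primes $q(u)$, $u\in2^{<\w}$. For $y\in2^\w$ let $\IS_y$ be the solenoid obtained as the inverse limit of circles with bonding maps $g\mapsto g^{q(y|n)}$, $n\ge1$. Its first \v Cech cohomology group is the subgroup of $\IQ$ generated by the numbers $1/q(y|n)$, $n\ge1$.

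These groups are pairwise non-isomorphic, because the corresponding sets of primes are infinite and almost disjoint. They are also not free, whereas the first \v Cech cohomology of a plane compactum is free by Alexander duality. Finally, all proper subcontinua of a solenoid are arcs or points. It follows that
\begin{equation}\label{sol}
\mbox{$\IS_x$ embeds neither in the plane nor in $\IS_y$ for $y\neq x$.}
\end{equation}

Let $\N$ be the set of all sequences $\nu=((j_1,t_1),\dots,(j_k,t_k))$ with $k\ge1$, $j_i\in\w$ and $t_i\in\IT$. We make $\N$ a forest by defining the \emph{parent} $\nu^-$ of $\nu$, together with a map $p_\nu:\IS\to\IS$, as follows.
\begin{itemize}
\item If $t_k=(u,s)\ne\emptyset$, then $\nu^-$ is obtained by replacing $t_k$ with its predecessor in $\IT$, and $p_\nu(g)=g^{q(u)}$.
\item If $t_k=\emptyset$ and $k>1$, then $\nu^-$ is obtained by deleting the last pair, and $p_\nu$ is the constant map with value $d_{j_k}$.
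\item The nodes $((j,\emptyset))$ have no parent.
\end{itemize}
Denote by $|\nu|$ the number of ancestors of $\nu$. A \emph{subforest} is a subset of $\N$ closed under taking parents. The \emph{support} of a point $z$ of the Hilbert cube $\ID^\N$ is the set $\{\nu:z_\nu\ne0\}$.

For a subforest $\A$, let $Z(\A)$ consist of all $z\in\ID^\N$ whose support is a chain in $\A$ and which satisfy
\begin{equation}\label{bond}
z_{\nu^-}=p_\nu(z_\nu/|z_\nu|)\quad\mbox{whenever $z_\nu\ne0$ and $\nu$ has a parent.}
\end{equation}
Let $X(\A)$ consist of the points of $Z(\A)$ with all coordinates in $\IS\cup\{0\}$. Both sets are closed in $\ID^\N$. For a subforest $\B$, let $r_\B$ replace all coordinates outside $\B$ by $0$. If $\B\subset\A$, then $r_\B$ retracts $Z(\A)$ onto $Z(\B)$ and $X(\A)$ onto $X(\B)$.

Finally, let $\N_x$ be the subforest of those $\nu$ for which all $t_i$ belong to $T_x$, and put
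$$Z_x=Z(\N_x),\qquad X_x=X(\N_x).$$
These are the images of $Z(\N)$ and $X(\N)$ under $r_{\N_x}$. By Lemma~\ref{trees}$(i)$ they depend continuously on $x$. We shall see that the families $(Z_x)$ and $(X_x)$ prove the two assertions of Theorem~\ref{wild}.

\begin{lemma}\label{structure}
For every $x\in2^\w$:
\begin{itemize}
\item[$(i)$] each component of $X_x$ is a point, a circle, or a copy of $\IS_y$ with $yEx$;
\item[$(ii)$] each non-empty open subset of $X_x$ contains a copy of $\IS_x$;
\item[$(iii)$] $Z_x$ is the union of $X_x$ and countably many closed annuli;
\item[$(iv)$] $X_x$ is one-dimensional, and $Z_x$ is a two-dimensional AR.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The support is constant on connected subsets of $X_x$. Consider the set of points of $X_x$ with a given support. It is a point if the support is empty, and a circle if the support is finite and non-empty. If the support contains infinitely many nodes $\nu$ with constant $p_\nu$, then the set is again a point. In the remaining case the support eventually follows an infinite branch $(y,\alpha)$ of a single copy of $T_x$. Then the set is a copy of $\IS_y$, and $yEx$ by Lemma~\ref{trees}$(ii)$.

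$(ii)$ A basic neighborhood $O$ of $z\in X_x$ restricts only the coordinates from a finite subforest $\B$. If the support of $z$ misses $\B$, choose $\nu'=((j,\emptyset))\notin\B$. Otherwise let $\nu$ be the last node of the support lying in $\B$. Choose $\nu'=\nu^\frown(j,\emptyset)\notin\B$ with $d_j$ sufficiently close to $z_\nu$. In both cases (\ref{bond}) shows that $O$ contains all points of $X_x$ whose support contains $\nu'$. Since $x\in p[T_x]$, these points include a copy of $\IS_x$.

$(iii)$ If $0<|z_\nu|<1$, then by (\ref{bond}) the node $\nu$ is the last one in the support of $z$, and $z_\nu$ determines $z$. So $Z_x\setminus X_x$ is the union of the annuli $\{z\in Z_x:1/m\le|z_\nu|\le1-1/m\}$, where $\nu\in\N_x$ and $m\ge3$.

$(iv)$ The dimension of a compactum is the supremum of the dimensions of its components. Thus $\dim X_x=1$, and $\dim Z_x=2$ by $(iii)$ and the sum theorem.

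Let $\B\subset\N_x$ be a finite subforest. The space $Z(\B)$ is built from a point by successively attaching disks and mapping cylinders of maps between circles, so it is an ANR. For $\tau\in[0,\infty]$ define $h_\tau$ on $Z_x$ as follows. It keeps the coordinates from $\B$. For $\nu\notin\B$ it keeps the argument of $z_\nu$ and replaces the modulus by
$$\min\{|z_\nu|,\max\{0,\tau-|\nu|\}\}.$$
If the new coordinate at $\nu\notin\B$ is non-zero, then $\tau-|\nu^-|>1$, so the coordinate at $\nu^-$ is unchanged. Hence $h_\tau(Z_x)\subset Z_x$. We have obtained a deformation from the identity $h_\infty$ to the retraction $h_0=r_\B$, and its tracks are small when $\B$ is large. By Hanner's theorem $Z_x$ is an ANR. Taking $\B=\emptyset$, we see that it is contractible.
\end{proof}

To distinguish the groups we use the following lemma, which is essentially due to Pavlovskii \cite{Pa}.

\begin{lemma}\label{pieces}
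Let $X,Y$ be compacta. Suppose that they are $l$-equivalent or that $F_{tb}X\cong F_{tb}Y$. Then $X$ is a countable union of compacta each of which embeds in $Y$.
\end{lemma}

\begin{proof}
In both cases there is a Hausdorff topological module $L$ over $\IR$ or $\IZ$ which contains topological copies of $X$ and $Y$, each of them a basis of $L$. In the first case $L$ is the dual of $C_p(X)$ with the weak$^*$ topology. In the second case $L$ is the quotient of $F_{tb}X$ by the closure of its commutator subgroup. Here the points of $X$ are independent in $L$, as one sees from maps of $X$ into the circle group.

Fix metrics on $X$ and $Y$. Let us say that $y\in Y$ \emph{$m$-occurs} in $x\in X$ if $x=a_1y_1+\dots+a_ky_k$, where $k\le m$, $1/m\le|a_i|\le m$, the points $y_i\in Y$ are at mutual distances $\ge1/m$, and $y_1=y$. Define symmetrically when $x$ $m$-occurs in $y$. The set $R_m$ of pairs $(x,y)$ in which each entry $m$-occurs in the other is compact.

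Expand $x\in X$ in the basis $Y$, and then expand each term in the basis $X$. Since the result is $x$, some $y$ occurring in $x$ has $x$ in its own expansion. So the projections of the sets $R_m$ cover $X$.

By uniqueness of expansions, two distinct points of $R_m$ that agree in one coordinate differ by at least $1/m$ in the other. Hence $R_m$ is a finite union of compact sets on which both projections are injective.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{wild}.}
The implications $(2)\Rightarrow(3)\Rightarrow(5)$ hold for all spaces. So does $(2)\Rightarrow(4)$, because $F_{tb}X$ is the totally bounded reflection of $F_MX$.

$(1)\Rightarrow(2)$. Let $xEy$. The map from Lemma~\ref{trees}$(iii)$ does not change the first coordinate $u$. So it induces an isomorphism of $\N_x$ onto a subforest of $\N_y$ which preserves the maps $p_\nu$. Therefore $Z_x$ is homeomorphic to a retract of $Z_y$.

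The maps $p_\nu$ do not depend on the first index $j_1$. Splitting its values into two infinite sets, we see that $Z_x$ is homeomorphic to $Z_x\vee Z_x$. Lemma~\ref{retract} gives $Z_y\sim Z_y\vee Z_x$, and by symmetry $Z_x\sim Z_x\vee Z_y$. Hence $Z_x\sim Z_y$. The same argument gives $X_x\sim X_y$.

Now suppose that $(4)$ or $(5)$ holds, either for $Z_x,Z_y$ or for $X_x,X_y$. By Lemma~\ref{pieces}, $X_x$ is a countable union of compacta embeddable in $Z_y$. By Lemma~\ref{structure}$(iii)$ we may assume that each of them embeds in the plane or in $X_y$. By the Baire theorem one of them has non-empty interior in $X_x$, and so contains a copy of $\IS_x$ by Lemma~\ref{structure}$(ii)$. In view of (\ref{sol}), it follows that $\IS_x$ embeds in $X_y$. By Lemma~\ref{structure}$(i)$ it embeds in $\IS_z$ for some $z$ with $zEy$. Then $z=x$ by (\ref{sol}), and $(1)$ follows.
\hfill$\Box$
\medskip

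\noindent\textbf{Proof of Corollary~\ref{complete}.}
Every analytic equivalence relation on a Polish space is Borel reducible to one on $2^\w$. So by Theorem~\ref{wild} it suffices to check that the two relations are analytic.

For $X\in\mathcal K(Q)$ let $F_m(X)\subset F_MQ$ be the compactum of words of length $\le m$ with letters from $X$. It depends continuously on $X$, and every compact subset of $F_MX$ lies in some $F_m(X)$ \cite{Gr}. Thus $F_MX\cong F_MY$ if and only if there are $m$ and compact sets $f,g\subset Q\times F_m(Q)$ such that:
\begin{itemize}
\item $f$ is the graph of a map $X\to F_m(Y)$, and $g$ is the graph of a map $Y\to F_m(X)$;
\item whenever $k\le m$, $\e_i=\pm1$, $(x,y_1^{\e_1}\cdots y_k^{\e_k})\in f$ and $(y_i,w_i)\in g$ for all $i\le k$, we have $w_1^{\e_1}\cdots w_k^{\e_k}=x$;
\item the preceding condition also holds with $f$ and $g$ interchanged.
\end{itemize}
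For fixed $m$, the quadruples $(X,Y,f,g)$ violating one of these conditions form a $\sigma$-compact set. So the conditions are Borel and $M$-equivalence is analytic. The abelian case is identical.
\hfill$\Box$
\medskip

\noindent\textbf{Remark.}
In Theorem~\ref{wild} the free totally bounded group behaves like the Markov group. For finite complexes, the conditions of Theorem~\ref{cw}(1) imply $F_{tb}X\cong F_{tb}Y$, and Lemma~\ref{pieces} shows that equality of dimensions is necessary for this. We do not know whether the other condition is necessary.

\begin{question}
Let $X,Y$ be finite CW-complexes with $F_{tb}X\cong F_{tb}Y$. Must $SX$ and $SY$ be homotopy equivalent?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press, 2008.

\bibitem{Ba} J.~Baars, \emph{Equivalence of certain free topological groups}, Comment. Math. Univ. Carolin. \textbf{33} (1992), 125--130.

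\bibitem{BRZ} T.~Banakh, D.~Repov\v s, L.~Zdomskyy, \emph{Fr\'echet-Urysohn fans in free topological groups}, arXiv:0803.4117.

\bibitem{DT} A.~Dold, R.~Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. \textbf{67} (1958), 239--281.

\bibitem{FLR} V.~Ferenczi, A.~Louveau, C.~Rosendal, \emph{The complexity of classifying separable Banach spaces up to isomorphism}, J. London Math. Soc. \textbf{79} (2009), 323--345.

\bibitem{Gr} M.~I.~Graev, \emph{Free topological groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{12} (1948), 279--324.

\bibitem{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{Hu} S.-T.~Hu, \emph{Theory of Retracts}, Wayne State Univ. Press, 1965.

\bibitem{Kan} D.~M.~Kan, \emph{A relation between CW-complexes and free c.s.s. groups}, Amer. J. Math. \textbf{81} (1959), 512--528.

\bibitem{KL} A.~S.~Kechris, A.~Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

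\bibitem{LR} A.~Louveau, C.~Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4839--4866.

\bibitem{Ma} A.~A.~Markov, \emph{On free topological groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{9} (1945), 3--64.

\bibitem{May} J.~P.~May, \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem{Mi} J.~Milnor, \emph{On the construction $FK$}, in: J.~F.~Adams, Algebraic Topology: A Student's Guide, London Math. Soc. Lecture Note Ser. 4, Cambridge Univ. Press, 1972.

\bibitem{Ok} O.~G.~Okunev, \emph{A method for constructing examples of $M$-equivalent spaces}, Topology Appl. \textbf{36} (1990), 157--171.

\bibitem{Pa} D.~S.~Pavlovskii, \emph{On spaces of continuous functions}, Soviet Math. Dokl. \textbf{22} (1980), 34--37.

\bibitem{Pe} V.~G.~Pestov, \emph{The coincidence of the dimensions $\dim$ of $l$-equivalent topological spaces}, Soviet Math. Dokl. \textbf{26} (1982), 380--383.

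\bibitem{We} J.~E.~West, \emph{Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}, Ann. of Math. \textbf{106} (1977), 1--18.

\bibitem{Wh} J.~H.~C.~Whitehead, \emph{Combinatorial homotopy II}, Bull. Amer. Math. Soc. \textbf{55} (1949), 453--496.

\bibitem{Za} M.~M.~Zarichnyi, \emph{Free topological groups of absolute neighborhood retracts and infinite-dimensional manifolds}, Dokl. Akad. Nauk SSSR \textbf{266} (1982), 541--544.

\bibitem{Zi} J.~Zielinski, \emph{The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math. \textbf{291} (2016), 635--645.

\end{thebibliography}

\end{document}
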